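\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf\Large Sharp degree conditions for vertex-disjoint cycles\\ of consecutive even lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verstra\"ete conjectured that average degree at least $k^2+3k+2$ forces $k$ vertex-disjoint cycles of consecutive even lengths. Gao and Ma confirmed this for $k\ge19$ in graphs with at least $2^{32k^3}$ vertices. We show that, once $k$ is large, average degree greater than $k^2+3k-2$ suffices in graphs of every order, which is best possible. We also prove the conjecture for every $k\ge2$ in graphs with at least $(100k)^{100}$ vertices, with the asymptotically optimal degree bound when $k\ge5$. In particular, the conjecture has at most finitely many counterexamples.
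\end{abstract}

\section{Introduction}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint.

The study of degree conditions for disjoint cycles goes back to Corr\'adi and Hajnal \cite{CH}, who found $k$ disjoint cycles in all graphs with minimum degree at least $2k$ and at least $3k$ vertices. In large graphs these cycles can be taken to have equal length, as conjectured by Thomassen \cite{T83} and proved by Egawa \cite{E96} and Verstra\"ete \cite{V03}. H\"aggkvist and Scott \cite{HS} raised the corresponding problem for consecutive even lengths, asking whether a minimum degree quadratic in $k$ is enough. Verstra\"ete \cite{V02} showed that average degree $k^2+19k+10$ is enough in large graphs, and proposed the following.

\begin{conj}[Verstra\"ete \cite{V02}]\label{conj}
Every graph with average degree at least $k^2+3k+2$ has $k$ disjoint cycles of consecutive even lengths.
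\end{conj}

The strongest earlier results that we know of are due to Gao and Ma \cite{GM}. They proved the conjecture for $k\ge19$ and order at least $2^{32k^3}$. For graphs of that order they lowered the degree to $k^2+3k-2+\epsilon$ when $k$ is large in terms of $\epsilon$, and they asked whether this bound works in large graphs for every $k\ge2$. For $k=2$, where the conjectured value is $12$, they obtained $14+\epsilon$.

Our main theorem removes the restriction on the order and gives the exact threshold for large $k$.

\begin{thm}\label{thm:main}
There is $k_0$ such that, for all $k\ge k_0$, every graph with average degree greater than $k^2+3k-2$ has $k$ disjoint cycles of consecutive even lengths.
\end{thm}

Throughout, let $s=2+3+\dots+(k+1)=\frac12(k^2+3k)$. Any $k$ disjoint cycles of consecutive even lengths cover at least $2s$ vertices. So they do not exist in $K_{2s-1}$, whose average degree is exactly $k^2+3k-2$. Nor do they exist in $K_{s-1,n-s+1}$, whose average degree tends to the same value. Our second theorem covers all $k$.

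\begin{thm}\label{thm:allk}
Let $k\ge2$ and $0<\epsilon\le1/100$. Let $G$ be a graph with at least $(k/\epsilon)^{100}$ vertices and average degree at least
\[
k^2+3k-2+\epsilon\quad\text{if }k\ge5,\qquad\qquad k^2+3k+1.9+\epsilon\quad\text{if }2\le k\le4.
\]
Then $G$ has $k$ disjoint cycles of consecutive even lengths.
\end{thm}

This strengthens all three results of \cite{GM} and answers the question of Gao and Ma for $k\ge5$. By Theorems \ref{thm:main} and \ref{thm:allk}, a counterexample to Conjecture \ref{conj} has $k<k_0$ and fewer than $(100k)^{100}$ vertices, so there are at most finitely many. On the way to Theorem \ref{thm:main} we also find the exact minimum degree in the problem of H\"aggkvist and Scott. The graph $K_{s-1,n-s+1}$ shows that the degree below cannot be reduced.

\begin{thm}\label{thm:mindeg}
For all sufficiently large $k$, every graph with at least $10^7s$ vertices and minimum degree at least $s$ has $k$ disjoint cycles of consecutive even lengths.
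\end{thm}

We call $k$ disjoint cycles of consecutive even lengths a \emph{$k$-system}. The order of $G$ is $|G|$, and $[t]=\{1,\dots,t\}$. For disjoint vertex sets $A,B$, we write $G(A,B)$ for the bipartite subgraph between them, $e(A,B)$ for its number of edges, and $e(A)$ for the number of edges inside $A$. An edge \emph{meets} a set if it has an end there.

Section 2 contains the lemmas. Theorems \ref{thm:main} and \ref{thm:mindeg} are proved in Section 3, and Theorem \ref{thm:allk} in Section 4. Section 5 describes what remains open.

\section{Preliminaries}
Besides Szemer\'edi's regularity lemma \cite{Sz}, we use the following known results.

\begin{lem}\label{lem:classic}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(i)] {\rm(Erd\H{o}s and Gallai \cite{EG})} If $\ell\ge3$ and $e(G)>(\ell-1)(n-1)/2$, then $G$ has a cycle of length at least $\ell$. If $e(G)>3n/2$, then $G$ has a path on five vertices. If $G$ has matching number $\nu$, then $e(G)\le\max\{\binom{2\nu+1}2,\binom\nu2+\nu(n-\nu)\}$.
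\item[(ii)] {\rm(Bondy and Simonovits \cite{BS})} If $j\ge2$ and $G$ has no $C_{2j}$, then $e(G)\le100jn^{1+1/j}$.
\item[(iii)] {\rm(Aigner and Brandt \cite{AB})} If $\delta(G)\ge(2n-1)/3$, then $G$ contains every graph with at most $n$ vertices and maximum degree at most two.
\end{itemize}
\end{lem}

\begin{lem}[Gao, Huo and Ma {\cite[Lemma 3.2]{GHM}}]\label{lem:AB}
Let $R$ be a connected graph with $\delta(R)\ge3$, and let $(A,B)$ be a partition of $V(R)$ into nonempty sets which is not a bipartition of $R$. If $R$ has a cycle of length $\ell$, then it has paths from $A$ to $B$ of every length less than $\ell$.
\end{lem}

The next lemma bounds the density of a graph that lacks $k$ \emph{short} cycles of consecutive even lengths. Gao and Ma \cite{GM} proved it with $c=4k$, and with $c=5$ for $k=2$. Without control of the lengths, the constants $3k$ \cite{V16} and $2k$ \cite{LM,Lin} are known. We follow the breadth-first search method of \cite{BS,V00,GM}. What matters for us is that the constant drops when a particular short cycle is absent.

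\begin{lem}\label{lem:bfs}
Let $k\ge2$ and $\eta>0$, and let $t$ be a positive integer with $(1+\eta/k)^t\ge n$. Suppose that a graph $F$ on at most $n$ vertices does not have $k$ cycles of consecutive even lengths, all at most $2t+2k$. Then $e(F)\le(c+\eta)|F|$ with $c=3k-1$. One may take $c=2k-1$ if $F$ is bipartite, and the following values of $c$ in the cases indicated.
\[
\begin{array}{l|cccc}
F\text{ contains} & k=2&k=3&k=4&k\ge5\\\hline
\text{no }C_{10}&&&&3k-2\\
\text{no }C_8&&&10&3k-4\\
\text{no }C_6&&13/2&8&3k-6\\
\text{no }C_4&7/2&6&8&3k-6\\
\text{neither }C_4\text{ nor }C_6&&5&7&3k-7
\end{array}
\]
\end{lem}

\begin{proof}
The hypotheses pass to subgraphs, so let $F$ be a counterexample of least order. Then every nonempty set $S$ of vertices meets more than $(c+\eta)|S|$ edges. Let $L_0,L_1,\dots$ be the levels of a breadth-first search tree in a component of $F$, and let $B_i=L_0\cup\dots\cup L_i$. It suffices to find $b\in(0,k]$ such that
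\begin{equation}\label{eq:layer}
e(L_i)+e(L_i,L_{i+1})\le(c-b)|L_i|+b|L_{i+1}|\qquad\text{for all }i<t.
\end{equation}
Indeed, $B_i$ then meets at most $c|B_i|+k|L_{i+1}|$ edges. Hence $|B_{i+1}|>(1+\eta/k)|B_i|$, and $|B_t|>n$, which is absurd.

Fix $i<t$ and put $L=L_i$, $L'=L_{i+1}$. For $u,v\in L$, let $\tau(u,v)$ be their distance in the tree. This is an even number, and $\tau(u,v)\le\max\{\tau(u,z),\tau(z,v)\}$ for all $z\in L$. Thus, among any three vertices of $L$, the largest distance occurs at least twice. A path in $F[L\cup L']$ with ends in $L$ forms a cycle with the tree path between its ends. Consequently:
\begin{quote}
$(*)$ There is no $D$ such that, for each $j\in[k]$, some path of length $2j$ in $F[L\cup L']$ has ends $u,v\in L$ with $\tau(u,v)=D$.
\end{quote}

\emph{Step 1: we have $e(L,L')\le(k-1)|L|+k|L'|$.} This extends an argument used in \cite{GM} for $k=2$. If the bound fails, deleting vertices of low degree leaves a nonempty $R\subseteq F(L,L')$ with degrees at least $k$ in $L$ and at least $k+1$ in $L'$. Choose a path $uwu'$ in $R$ with $w\in L'$ and with $D=\tau(u,u')$ as large as possible. Greedily find a path $wv_1w_1v_2\dots w_{k-1}v_k$ in $R$ with $v_1,\dots,v_{k-1}\notin\{u,u'\}$. By the choice of $D$, each $v_j$ is within $\tau$-distance $D$ of both $u$ and $u'$, so it is at distance exactly $D$ from one of them. Attaching that vertex to $wv_1\dots v_j$ gives a path of length $2j$, contrary to $(*)$.

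If $k=3$ and $F$ has no $C_4$, then degrees two in $L$ and three in $L'$ suffice for the greedy choice, since any obstruction would close a $4$-cycle. In that case $e(L,L')\le|L|+2|L'|$.

\medskip
\emph{Step 2: a subgraph $R$ of $F[L]$ or of $F(L,L')$ with $\delta(R)\ge3$ has no cycle longer than $2k$.} We may assume that $R$ is connected. If $R$ is bipartite, let $P$ be a colour class contained in $L$; otherwise let $P=V(R)$. Let $D$ be the $\tau$-diameter of $P$, fix $u\in P$, and let $A=\{v\in P:\tau(u,v)<D\}$. Then $\emptyset\ne A\subsetneq P$, so $(A,V(R)\setminus A)$ is not a bipartition of $R$. An even path from $A$ to $V(R)\setminus A$ ends in $P\setminus A$, so its ends are at $\tau$-distance $D$. The assertion now follows from Lemma \ref{lem:AB} and $(*)$.

A minimal subgraph $R$ of $F[L]$ with $e(R)>k|R|$ would have minimum degree at least three and, by Lemma \ref{lem:classic}(i), a cycle longer than $2k$. Hence $e(L)\le k|L|$. With Step 1 this gives \eqref{eq:layer} for $c=3k-1$. It gives $c=2k-1$ when $F$ is bipartite, as then $e(L)=0$. It also gives $c=6$ when $k=3$ and $F$ has no $C_4$.

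\medskip
\emph{Step 3: the other entries with $k\ge3$.} Recall that a graph with no subgraph of minimum degree greater than $d$ has at most $d$ edges per vertex. Let $R$ be as in Step 2, let $v_0v_1\dots$ be any longest path of $R$, and let $I=\{a:v_0v_a\in E(R)\}$. Then $1\in I\subseteq[2k-1]$ and $|I|\ge\delta(R)$. If $R\subseteq F(L,L')$, all elements of $I$ are odd. If $F$ has no $C_{2j}$, no two elements of $I$ differ by $2j-2$.

Suppose that $F$ has no $C_{2j}$ and that $\{1,3,\dots,2k-1\}$ contains $p\le k-2$ disjoint pairs with difference $2j-2$. Then $e(L,L')\le(k-p)(|L|+|L'|)$, so $c=3k-2p$ is admissible. This gives the rows for $C_{10}$ and $C_8$. It gives the rows for $C_4$ and $C_6$ when $k=4$ or $k\ge7$, and the row for $C_4$ when $k=6$.

In the three remaining cases with $k\in\{5,6\}$, it is enough to rule out $R\subseteq F(L,L')$ with $\delta(R)\ge k-2$. For $a\in I$, \emph{rotation at $a$} produces the longest path $v_{a-1}\dots v_0v_av_{a+1}\dots$, to which the same restrictions apply.
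\begin{itemize}
\item Let $k=5$ with no $C_4$. Every longest path has $I=\{1,5,9\}$. Rotation at $5$ gives the edge $v_4v_9$, and $v_0v_5v_4v_9$ is a $4$-cycle.
\item Let $k=6$ with no $C_6$. Every longest path has $I=\{1,3,9,11\}$. Rotation at $3$ gives the edge $v_2v_{11}$, and $v_0v_1v_2v_{11}v_{10}v_9$ is a $6$-cycle.
\item Let $k=5$ with no $C_6$. Every longest path has $I=\{1,a,9\}$ for some $a\in\{3,7\}$. Rotation at $9$ gives an edge $v_8v_{a'}$ with $a'\in\{1,5\}$. If $|a-a'|=2$, then $v_0v_av_{(a+a')/2}v_{a'}v_8v_9$ is a $6$-cycle. Otherwise $(a,a')=(7,1)$. Rotation at $7$ then gives the edge $v_6v_9$, and $v_0v_1v_8v_7v_6v_9$ is a $6$-cycle.
\end{itemize}

Suppose next that both $C_4$ and $C_6$ are absent. Then $I$ has at most $\lceil k/3\rceil$ odd elements and at most $\lceil(k-1)/3\rceil$ even elements. For $k\ge4$ this gives $c=3\lceil k/3\rceil+\lceil(k-1)/3\rceil$, which is $7$ for $k=4$ and at most $3k-7$ for $k\ge5$. For $k=3$ it gives $e(L)\le2|L|$, and so $c=5$ by Step 1.

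Finally let $k=3$ with no $C_6$. Taking $p=1$ gives $e(L,L')\le2(|L|+|L'|)$. A minimal subgraph $R$ of $F[L]$ with $e(R)>\frac52|R|$ would have $\delta(R)\ge3$ and a cycle of length at least six, hence at least seven, contrary to Step 2. So $c=13/2$ is admissible.

\medskip
\emph{Step 4: $k=2$ and $F$ has no $C_4$.} We show that $R=F[L]\cup F(L,L')$ has at most $\frac32|L|+2|L'|$ edges. We may discard the vertices of $L'$ with degree at most two in $R$. Neighbourhoods are now taken in $R$; each induces a graph of maximum degree at most one. Call $v\in N(w)\cap L$ \emph{extendable at $w$} if $R-w$ has a path $vyz$ with $y\notin N(w)$ and $z\in L$.

A vertex $w$ with at least three neighbours in $L$ has at most one extendable neighbour. To see this, suppose $v_1,v_2$ are extendable at $w$, and let $v_3$ be a third neighbour in $L$. By symmetry we may assume that $D=\tau(v_2,v_3)$ is the largest distance among the three. Let $v_1yz$ be a path as in the definition. If $\tau(v_1,z)>D$, then $v_1yz$ and $v_2wv_1yz$ contradict $(*)$. Otherwise $\tau(v_j,z)=D$ for some $j\in\{2,3\}$, and $v_2wv_3$ and $v_jwv_1yz$ contradict $(*)$.

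Next, every subset of $L$ spans at most $3/2$ edges per vertex. A minimal counterexample $H$ has $\delta(H)\ge2$, no two adjacent vertices of degree two, and a vertex $w$ of degree at least four. Any $v\in N_H(w)$ with a neighbour in $H$ outside $N(w)\cup\{w\}$ is extendable at $w$. Any other $v\in N_H(w)$ has degree two in $H$, and its neighbour in $N_H(w)$ is of the first kind. So at least half of $N_H(w)$ is extendable, a contradiction.

Let $P$ be the set of $v\in L$ that are non-extendable neighbours of some $w\in L'$. Such a $w=w(v)$ is the only neighbour of $v$ in $L'$. Each neighbour of $v$ in $L$ either lies in $N(w)$ or has $v$ as its only neighbour in $L$. Let $P'$ be the set of vertices in $L\setminus P$ that have exactly one neighbour in $L$, this neighbour being in $P$. We count the edges of $R$.
\begin{itemize}
\item There are $|P|$ edges from $L'$ to $P$, and at most $|L'|$ from $L'$ to $L\setminus P$.
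\item There are at most $|P|/2$ edges inside $P$. Indeed, if $v\in P$ has a neighbour $y\in P\setminus N(w(v))$, then $v\notin N(w(y))$, so $y$ is the only neighbour of $v$ in $L$. Otherwise all neighbours of $v$ in $P$ lie in $N(w(v))$, so there is at most one.
\item Exactly $|P'|$ edges of $F[L]$ meet $P'$. Any other edge from $v\in P$ to $y\in L\setminus P$ lies in $N(w(v))$, and $y$ is the extendable neighbour of $w(v)$. There are at most $|L'|$ such edges.
\item There are at most $\frac32|L\setminus(P\cup P')|$ edges inside $L\setminus(P\cup P')$.
\end{itemize}
The total is at most $\frac32|L|+2|L'|$, as required.
\end{proof}

As in \cite{V02,GM}, we apply this after deleting a small set.

\begin{lem}\label{lem:X}
If $G$ has no $k$-system and $\ell\ge2$ is an integer, then there is a set $X$ of at most $\ell(\ell+1)$ vertices such that $G-X$ does not have $k$ cycles of consecutive even lengths, all at most $2\ell$.
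\end{lem}

\begin{proof}
Let $X$ be the vertex set of a maximal family of disjoint cycles with distinct even lengths at most $2\ell$. Every even cycle length up to $2\ell$ that occurs in $G-X$ also occurs in the family, and the family contains no $k$-system.
\end{proof}

Taking $\eta=k$ and $t=\lceil\log_2n\rceil$, we see that an $n$-vertex graph $G$ with no $k$-system has a set $X$ with
\begin{equation}\label{eq:X}
|X|\le(k+\log_2n+2)^2\qquad\text{and}\qquad e(G-X)\le4kn.
\end{equation}

\begin{lem}\label{lem:short}
There is an absolute constant $\kappa$ such that every $n$-vertex graph $G$ with no $k$-system and more than $\kappa kn$ edges contains $C_{2j}$ for all $2\le j\le k+1$.
\end{lem}

\begin{proof}
Suppose that $G$ has no $C_{2j}$, and take $X$ as in \eqref{eq:X}. We show that $O(kn)$ edges meet $X$; we may assume $X\ne\emptyset$.

If $n\le2^k$, then $|X|=O(k^2)$. The edges meeting $X$ are covered by at most $n/|X|$ subgraphs of order at most $2|X|$. By Lemma \ref{lem:classic}(ii) there are at most $200j(2|X|)^{1/j}n$ of them. This is $O(kn)$, because $jk^{2/j}=O(k)$ for $2\le j\le k+1$.

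If $n>2^k$, then $|X|=O(\log^2n)$. Call a pair in $X$ poor if it has fewer than $2j$ common neighbours. At most $2j|X|^2$ vertices are common neighbours of a poor pair. Any other vertex has fewer than $j$ neighbours in $X$, since $j$ vertices of $X$ with no poor pair can be joined greedily into a $C_{2j}$. So at most $jn+2j|X|^3=O(kn)$ edges meet $X$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:mindeg}}
Let $k$ be large, and suppose that $G$ is a counterexample to Theorem \ref{thm:main} of least order $n$. Then $e(G)>(s-1)n$, so $n\ge2s$. By minimality, $\delta(G)\ge s$.

\medskip
\noindent{\bf Outline of the proof.} We construct disjoint cycles of lengths $4,6,\dots,2k+2$. By Lemma \ref{lem:short}, each of these lengths occurs in any subgraph with more than $\kappa kn$ edges, which is a negligible part of $sn$. Greedy selection therefore works unless $G$ resembles one of the two extremal graphs. If $n\ge10^7s$, it can fail only when nearly $s$ vertices are joined to nearly everything. We then use short paths outside those vertices to make up the shortfall, an idea taken from \cite{GM}. For intermediate $n$, a matching in the reduced graph has enough room for the cycles. If $n$ is close to $2s$, then $G$ is nearly complete.

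\subsection{$n\ge10^7s$}
Here we use only that $\delta(G)\ge s$ and that $G$ has no $k$-system, so this subsection also proves Theorem \ref{thm:mindeg}. Let $S$ be the set of vertices of degree at least $0.99n$.

\begin{claim}\label{cl:S}
$|S|>0.99s$.
\end{claim}

\begin{proof}
Suppose not. Let $\gamma=10^{-5}$ and take $X$ as in \eqref{eq:X}, so that $|X|\le\gamma n/2$. At most $8kn/(\gamma s)\le\gamma n/2$ vertices outside $X$ have more than $\gamma s$ neighbours outside $X$. At each of the other vertices outside $X$, keep exactly $\lceil(1-\gamma)s\rceil$ edges to $X$. This gives a bipartite graph $H$ with $e(H)\ge(1-2\gamma)sn$.

Choose disjoint cycles of lengths $4,6,\dots,2k+2$ in $H$ one at a time. At any stage, the chosen cycles use at most $s$ vertices on each side. The number of edges of $H$ that meet them is therefore at most
\[
s^2+0.99sn+0.01|S|n\le(10^{-7}+0.9999)sn.
\]
More than $10^{-5}sn>\kappa kn$ edges remain, so Lemma \ref{lem:short} supplies the next cycle. We obtain a $k$-system, a contradiction.
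\end{proof}

Discard vertices from $S$ if necessary so that $|S|=s-r$ with $0\le r<0.01s$. Let $T$ be the set of vertices outside $S$ with at least $|S|/2$ neighbours in $S$. Counting non-adjacent pairs gives $|T|\ge0.98n-s\ge0.97n$. A \emph{gadget} is either a path on three vertices in $G-S$ with both ends in $T$, or a pair of disjoint edges in $G[T]$.

\begin{claim}\label{cl:gadget}
There are $r$ disjoint gadgets.
\end{claim}

\begin{proof}
Assume $r\ge1$. Let $Z$ be the set of vertices outside $S$ with at least $4r$ neighbours in $T$. Vertices of $Z$ can be made the centres of gadgets greedily at the end. So we may assume $r'=r-|Z|>0$, and it suffices to find $r'$ disjoint gadgets avoiding $Z$.

Suppose that a maximal family of such gadgets has fewer than $r'$ members. Let $U$ be its vertex set, and let $T'=T\setminus(Z\cup U)$. Every vertex has at least $r'$ neighbours outside $S\cup Z$. At most $|U|\cdot4r/r'\le16r$ vertices of $T$ have $r'$ or more neighbours in $U$. Hence at least $|T|-21r$ vertices of $T'$ have a neighbour outside $S\cup Z\cup U$.

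By maximality, $T'$ spans at most one edge, and no vertex outside $S\cup Z\cup U$ has two neighbours in $T'$. Thus at least $|T|-21r-2$ vertices lie outside $T$. This contradicts $|T|\ge0.97n$.
\end{proof}

Since $\sum_{j=2}^{k+1}\lfloor j/5\rfloor\ge s/5-k\ge r$, we can distribute the gadgets so that each $j\in\{2,\dots,k+1\}$ receives $g_j\le j/5$ of them. The paths and edges in the gadgets have at most $4r<|S|/2$ ends. Join these ends to distinct vertices of $S$. Give each $j$ the vertices of $S$ joined to its gadgets, and further vertices of $S$ up to a total of $j-g_j\ge4g_j$. This uses exactly $s-r$ vertices of $S$.

Each $j$ now has a family of disjoint paths, possibly trivial, with ends in $S$. Any two vertices of $S$ have at least $0.98n$ common neighbours, so unused common neighbours join these paths into a cycle. Its length is $2(j-g_j)+2g_j=2j$. The resulting cycles form a $k$-system, a contradiction. \qed

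\subsection{$2.001s\le n<10^7s$}
Choose constants $1/k\ll\xi\ll d\ll\beta\ll10^{-7}$. The regularity lemma gives $p$ clusters of equal size $q$, covering all but $\xi n$ vertices, such that all but $\xi p^2$ pairs are $\xi$-regular. Here $p\ge1/\xi$, and $p$ is bounded in terms of $\xi$. Let $R$ be the graph on the clusters formed by the regular pairs of density at least $d$. The usual count gives
\[
e(R)q^2\ge e(G)-dn^2\ge(1-\beta)sn.
\]
Let $\nu$ be the matching number of $R$, and put $\lambda=\nu q$. If $\lambda\le(1+\beta)s$, then Lemma \ref{lem:classic}(i) gives
\[
e(R)q^2\le\max\{2\lambda^2+\xi n^2,\ \lambda n-\lambda^2/2\}
\le\max\{2(1+\beta)^2s^2+\xi n^2,\ (1+\beta)sn-s^2/2\}.
\]
For $2.001s\le n<10^7s$, both terms are less than $(1-\beta)sn$. Hence $\nu q>(1+\beta)s$.

Fix a maximum matching of $R$, and choose the cycles one at a time, each inside one matched pair. A cycle uses equally many vertices from the two clusters of its pair. So at every stage some matched pair has at least $q-s/\nu\ge\xi q$ unused vertices on each side. These span at least $(d-\xi)\xi^2q^2$ edges. This exceeds $\kappa kn$, because $n\ge k^2$ and $n/q$ is bounded in terms of $\xi$. Lemma \ref{lem:short} supplies the next cycle, and we again obtain a $k$-system. \qed

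\subsection{$2s\le n<2.001s$}
Now $\sum_v(n-1-d(v))<n(n-2s+1)\le0.001n^2$. Hence the set $B$ of vertices of degree less than $0.9n$ has size at most $0.011n$. As $\delta(G)\ge s>3|B|$, the vertices of $B$ are the centres of disjoint three-vertex paths with ends outside $B$.

For $j=k+1,k,\dots$ in turn, until $B$ is covered, take $p$ of the remaining paths, with $p\le\lfloor j/2\rfloor$ as large as possible. Also take $j-2p$ unused single vertices. Join these $j-p$ pieces cyclically through unused common neighbours to obtain a $C_{2j}$. This process uses at most $6|B|+2k+2\le0.07n$ vertices. It can be carried out because any two vertices outside $B$ have at least $0.8n$ common neighbours.

The remaining graph has $n'\ge0.93n$ vertices and minimum degree at least $n'-0.1n>2n'/3$. Since $n\ge2s$, Lemma \ref{lem:classic}(iii) gives the remaining cycles. This completes the proof of Theorem \ref{thm:main}. \qed

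\section{Proof of Theorem \ref{thm:allk}}
Let $\rho=s-1$ if $k\ge5$, and $\rho=s+0.95$ otherwise. Suppose that $G$ has $n\ge(k/\epsilon)^{100}$ vertices, at least $(\rho+\epsilon/2)n$ edges and no $k$-system. By deleting edges we may assume $e(G)\le(s+2)n$.

We shall again delete a small set $X$. A short cycle length that survives the deletion can be supplied without using $X$. A short cycle length that does not survive makes the remainder sparser, by Lemma \ref{lem:bfs}. The proof balances these two effects.

Put $\eta=\epsilon/8$, $t=\lceil\log n/\log(1+\eta/k)\rceil$ and $N=4s$. Take the set given by Lemma \ref{lem:X} with $\ell=t+k$. For each $2\le j\le k+1$ such that $G$ does not have $N$ disjoint copies of $C_{2j}$, add the vertices of a maximal family of disjoint copies. Call the resulting set $X$. With $z=n^{0.01}\ge k/\epsilon\ge200$, we have $\ln n\le3z$ and $\ell\le10(k/\epsilon)\ln n\le30z^2$. Hence
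\[
|X|\le\ell(\ell+1)+8s^2\le n^{0.06}\qquad\text{and}\qquad N\le n^{0.03}.
\]
Let $Y$ be the set of vertices outside $X$ with degree at least $\sqrt n$, and let $Z=V(G)\setminus(X\cup Y)$. Then $|Y|\le n^{0.53}$.

Call $a$ and $b$ \emph{$i$-linked} if $G$ has $N$ paths of length $i$ from $a$ to $b$ with pairwise disjoint interiors. We allow $a=b$, in which case the paths are cycles through $a$. Suppose we are given disjoint cyclic sequences of vertices in which consecutive vertices are linked, with total length at most $N$. Then the links can be replaced greedily by paths to give disjoint cycles. We use this without further comment.

Obtain $G^*$ from $G$ by three kinds of deletion.
\begin{itemize}
\item For $i\in\{2,3,4\}$ and $a,b\in X$ not $i$-linked, take a maximal family of internally disjoint $a$--$b$ paths of length $i$ with interiors in $Z$. Delete all edges at their interior vertices.
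\item For $a\in X$ and $y\in Y$ not $2$-linked, delete the edges from $y$ to their common neighbours.
\item Delete all edges inside $X$ and all edges between $X$ and $Y$.
\end{itemize}
At most $6N|X|^2\sqrt n+N|X||Y|+|X|(|X|+|Y|)\le n^{0.7}\le\eta n$ edges are deleted. So $W=e(G^*)/n$ satisfies
\begin{equation}\label{eq:W}
W\ge\rho+3\eta.
\end{equation}
Consider a path of length $i$ in $G^*$, possibly closed, with interior in $Z$. Its ends are $i$-linked if $i\in\{2,3,4\}$ and both ends are in $X$. The same is true if $i=2$, one end is in $X$ and the other is in $Y$.

From now on, adjacency refers to $G^*$. Let $F=G^*-X$; Lemma \ref{lem:bfs} applies to all subgraphs of $F$. For $v\in V(F)$, let $x(v)$ and $y(v)$ be its numbers of neighbours in $X$ and in $Y$. Define
\[
K=\{k+1\}\cup\{j:2\le j\le k,\ F\text{ has no }C_{2j}\}.
\]
For each $j\in\{2,\dots,k\}\setminus K$, the graph $G$ has $N$ disjoint copies of $C_{2j}$, by the choice of $X$. Since $G$ has no $k$-system, it follows that
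\begin{equation}\label{eq:K}
G\text{ does not have disjoint cycles of lengths }2j,\ j\in K.
\end{equation}

\subsection{$k\ge3$, or $F$ has no $C_4$}
Let $m=\sum_{j\in K}\lceil j/2\rceil$ and $M=\sum_{j\in K}j-1$. Call $v\in Z$ \emph{heavy} if $x(v)\ge m$.

\begin{claim}\label{cl:heavy}
Every heavy vertex $u$ has $x(u)+y(u)\le M$. The inequality is strict if $3\in K$ and $u$ has a heavy neighbour.
\end{claim}

\begin{proof}
Suppose $x(u)+y(u)>M$. Then we can give each $j\in K$ its own set of $j$ neighbours of $u$ in $X\cup Y$, at least $\lceil j/2\rceil$ of them in $X$. Order each set cyclically with no two vertices of $Y$ consecutive. Consecutive vertices are $2$-linked, contrary to \eqref{eq:K}.

Now suppose that $3\in K$, that $x(u)+y(u)=M$, and that $v$ is a heavy neighbour of $u$. Choose distinct $a,b\in X$ adjacent to $u$ and $v$ respectively. They are $3$-linked, which provides the $6$-cycle. Apart from $a$ and $b$, the vertex $u$ has at least $M-2$ neighbours in $X\cup Y$, at least $m-2$ of them in $X$. These provide the other cycles as before.
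\end{proof}

\begin{claim}\label{cl:cherry}
No vertex of $Z$ has two heavy neighbours.
\end{claim}

\begin{proof}
Suppose that $u$ and $v$ are two such neighbours, and let $U,V\subseteq X$ be sets of $m$ neighbours of $u$ and $v$ respectively. Two vertices of $U$, or two of $V$, are $2$-linked; call this a short link. Every $a\in U$ is $4$-linked to every $b\in V$; call this a long link.

Split $U\cup V$ into $m$ \emph{slots}, each consisting of one vertex of $U\cap V$, or of one vertex from each of $U\setminus V$ and $V\setminus U$. Give each $j\in K$ its own $\lceil j/2\rceil$ slots. In doing so, hand out the vertices of $U\cap V$ first to $3$ and then to $2$, one each, whenever these numbers lie in $K$. We build a $C_{2j}$ for each $j\in K$, contrary to \eqref{eq:K}.

If $j$ has a vertex of $U\cap V$, list all such vertices of $j$. Follow them by one vertex from each of its other slots, alternately in $U\setminus V$ and $V\setminus U$. Cyclically consecutive vertices have long links. If $j$ is odd, replace one long link at a vertex of $U\cap V$ by a short link. The total length is $2j$.

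If $j\ge4$ has no vertex of $U\cap V$, take $j-2$ of its vertices, with between $1$ and $\lceil j/2\rceil-1$ from each of $U\setminus V$ and $V\setminus U$. Two long links and $j-4$ short links give a $C_{2j}$. A spare vertex is left on each side.

If $j\in\{2,3\}$ has no vertex of $U\cap V$, we use short links only. This needs one extra vertex, from $U\setminus V$ for $j=2$ and from $V\setminus U$ for $j=3$. When $k\ge3$, the number $k+1$ then has no vertex of $U\cap V$ either, and its spare vertices serve. When $k=2$, we have $K=\{2,3\}$, $m=3$ and $|U\cap V|\le1$, and we argue directly. Build the $C_4$ on two vertices of $U\setminus V$. Build the $C_6$ on $V$ if $U\cap V=\emptyset$, and otherwise on the common vertex and a vertex of $V\setminus U$.
\end{proof}

Let $hn$ be the number of heavy vertices, and let $c$ be the least constant that Lemma \ref{lem:bfs} gives from the absence of the cycles $C_{2j}$ with $j\in K\setminus\{k+1\}$. Put $\mu=M$ if $3\in K$, and $\mu=M+\frac12$ otherwise. In either case $\mu\le s-1$.

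The non-heavy vertices of $F$ span at most $(c+\eta)(1-h)n$ edges. Each has at most $m-1$ neighbours in $X$, and each one in $Z$ has at most one heavy neighbour. The remaining edges of $G^*$ join a heavy vertex to $X\cup Y$ or to another heavy vertex. By Claims \ref{cl:heavy} and \ref{cl:cherry}, there are at most $\mu hn$ of them. Hence
\begin{equation}\label{eq:one}
W-\eta\le(1-h)(c+m)+h\mu.
\end{equation}
Applying Lemma \ref{lem:bfs} to all of $F$ instead gives $W-\eta\le c+(1-h)(m-1)+hM$. A convex combination of the two bounds shows that, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:two}
W-\eta\le\max\{c+m-1+\theta,\ \theta\mu+(1-\theta)(c+M)\}.
\end{equation}

Let $m_0=\sum_{j=2}^{k+1}\lceil j/2\rceil=s-\lfloor(k+1)^2/4\rfloor$. For $k\ge4$, Lemma \ref{lem:bfs} gives the following bounds.
\[
\begin{array}{l|c|cc}
&m_0-m\text{ at least}&c\ (k=4)&c\ (k\ge5)\\\hline
2,3\in K&0&7&3k-7\\
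\text{exactly one of }2,3\text{ in }K&1&8&3k-6\\
\min K=4&3&10&3k-4\\
\min K=5&5&11&3k-2\\
\min K\ge6&8&&3k-1
\end{array}
\]
If $k\ge5$, then $c+m\le m_0+3k-7\le s-1$, because $\lfloor(k+1)^2/4\rfloor\ge3k-6$. So \eqref{eq:one} gives $W\le s-1+\eta$, contradicting \eqref{eq:W}.

If $k=4$, then $c+m\le m_0+7=s+1$. If $k=3$ and $K$ is $\{4\}$, $\{2,4\}$ or $\{2,3,4\}$, then $(c,m)$ is $(8,2)$, $(6,3)$ or $(5,5)$, so again $c+m\le s+1$. In all these cases $c\le11$, and \eqref{eq:two} with $\theta=0.9$ gives $W-\eta\le s+0.9$.

If $k=3$ and $K=\{3,4\}$, then $c=13/2$, $m=4$ and $M=\mu=6$. Taking $\theta=2/5$ gives $W-\eta\le9.9=s+0.9$.

If $k=2$, then $c=7/2$, $m=3$ and $M=\mu=4$. Taking $\theta=4/9$ gives $W-\eta\le107/18<s+0.95$.

Each of these bounds contradicts \eqref{eq:W}. \qed

\subsection{$k=2$ and $F$ contains $C_4$}
Now $K=\{3\}$, so $G$ has no $C_6$ by \eqref{eq:K}. Three pairwise $2$-linked vertices give a $C_6$. Hence $x(v)\le2$ for all $v\in V(F)$, and $x(v)=2$ implies $y(v)=0$. Let $A_i=\{v\in V(F):x(v)=i\}$ and $|A_i|=\alpha_in$. Note that $Y\subseteq A_0$.

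The ends of an edge of $F$ cannot be adjacent to distinct vertices of $X$, since those would be $3$-linked. Thus all neighbours of $A_2$ in $F$ lie in $A_0\cap Z$. Also, all vertices in a component of $F[A_1]$ have the same neighbour in $X$. So $F[A_1]$ has no path on five vertices, and $e(A_1)\le\frac32|A_1|$.

We claim that no vertex of $Z$ has three neighbours in $A_2$. Otherwise, let $\{a_i,b_i\}$, $i\in[3]$, be the neighbourhoods in $X$ of three such neighbours. If two of these pairs intersect, then one of them is both $2$-linked and $4$-linked, giving a $C_6$. If the pairs are disjoint, we find a $C_8$ through $a_1,a_2$ and a disjoint $C_{10}$ through $b_1,a_3,b_3$; here we use $N=20\ge18$. Both outcomes are impossible, so $e(A_0,A_2)\le2|A_0|$.

We now apply Lemma \ref{lem:bfs} in three ways: to $F$, to $F[A_0\cup A_1]$, and to both $F[A_0]$ and the bipartite graph $F(A_0,A_1)$. Adding the remaining edges of $G^*$ each time, we obtain
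\begin{align*}
W-2\eta&\le5\alpha_0+6\alpha_1+7\alpha_2,\\
W-2\eta&\le7\alpha_0+6\alpha_1+2\alpha_2,\\
W-2\eta&\le10\alpha_0+5.5\alpha_1+2\alpha_2.
\end{align*}
With weights $0.7$, $0.2$ and $0.1$, these give
\[
W-2\eta\le5.9\alpha_0+5.95\alpha_1+5.5\alpha_2\le5.95=\rho.
\]
This contradicts \eqref{eq:W} and completes the proof of Theorem \ref{thm:allk}. \qed

\section{Concluding remarks}
Conjecture \ref{conj} is not fully settled here: the cases with $k<k_0$ and fewer than $(100k)^{100}$ vertices remain. Our $k_0$ comes from the regularity lemma and is very large. The question of Gao and Ma also remains open for $k\in\{2,3,4\}$. For $k=2$, the asymptotic threshold for the average degree now lies between $8$ and $11.9$.

A common strengthening of both problems would be the following. Does Theorem \ref{thm:main} hold with $k_0=2$?

\begin{thebibliography}{99}
\small
\bibitem{AB} M. Aigner and S. Brandt, Embedding arbitrary graphs of maximum degree two, \emph{J. London Math. Soc.} 48 (1993), 39--51.
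\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.
\bibitem{E96} Y. Egawa, Vertex-disjoint cycles of the same length, \emph{J. Combin. Theory Ser. B} 66 (1996), 168--200.
\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{GHM} J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs of given chromatic number, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:2012.10624.
\bibitem{GM} J. Gao and J. Ma, A conjecture of Verstra\"ete on vertex-disjoint cycles, arXiv:1906.03206.
\bibitem{HS} R. H\"aggkvist and A. Scott, Arithmetic progressions of cycles, technical report, Ume\aa\ University, 1998.
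\bibitem{Lin} J. Lin, Size conditions for admissible or consecutive even cycles in graphs, arXiv:2603.27975.
\bibitem{LM} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 66--95.
\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978, 399--401.
\bibitem{T83} C. Thomassen, Girth in graphs, \emph{J. Combin. Theory Ser. B} 35 (1983), 129--141.
\bibitem{V00} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.
\bibitem{V02} J. Verstra\"ete, A note on vertex-disjoint cycles, \emph{Combin. Probab. Comput.} 11 (2002), 97--102.
\bibitem{V03} J. Verstra\"ete, Vertex-disjoint cycles of the same length, \emph{J. Combin. Theory Ser. B} 88 (2003), 45--52.
\bibitem{V16} J. Verstra\"ete, Extremal problems for cycles in graphs, in \emph{Recent Trends in Combinatorics}, Springer, 2016, 83--116.
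\end{thebibliography}

\end{document}
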